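\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\BT{\mathbb{T}}
\newcommand\BE{\mathbb{E}}
\newcommand\cH{\mathscr{H}}
\newcommand\cL{\mathscr{L}}
\newcommand\cP{\mathscr{P}}
\newcommand\cR{\mathscr{R}}
\newcommand\frh{\mathfrak{h}}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\One{\mathbf{1}}
\newcommand\vep{\varepsilon}
\newcommand\Nabla{\boldsymbol{\nabla}}
\newcommand\DDelta{\boldsymbol{\Delta}}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
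\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Riesz--Hardy spaces and Ricci curvature]{Riesz transforms and Hardy spaces on Riemannian manifolds: the role of the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B30, 42B20, 58J35}
\keywords{Local Hardy space, Riesz transform, Ricci curvature, doubling manifolds, Poincar\'e inequality.}

\begin{abstract}
We prove that the local Riesz transform $\cR_\tau$, $\tau>0$, characterises the Goldberg-type space $\frh^1(N)$ on every complete noncompact Riemannian manifold $N$ with Ricci curvature bounded from below. No assumption on the injectivity radius is needed. We then show that the curvature bound cannot be replaced by the local doubling property and the local Poincar\'e inequality. We also construct a doubling surface with bounded geometry, satisfying the Poincar\'e inequality and the Li--Yau gradient estimate at all scales, whose Riesz--Hardy space is strictly larger than $H^1$. This answers in the negative a question of Martini, Meda, Vallarino and Veronelli.
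\end{abstract}

\maketitle

\section{Introduction}\label{s: intro}

An integrable function on $\BR^n$ belongs to the Hardy space $H^1(\BR^n)$ exactly when its Riesz transforms are integrable. That this property is equivalent to the existence of an atomic decomposition follows from the work of E.M.~Stein and G.~Weiss \cite{SW}, C.~Fefferman and Stein \cite{FS}, R.R.~Coifman \cite{Co} and R.~Latter \cite{La}. D.~Goldberg \cite{Go} proved the corresponding result for the local space $\frh^1(\BR^n)$. Atomic Hardy spaces have since been defined in great generality \cite{CW,T,MVo}. Characterisations by singular integrals are much scarcer; an important one, on stratified groups, is due to M.~Christ and D.~Geller \cite{CG}.

Let $N$ be a complete connected noncompact Riemannian manifold, and let $\cL$ be its nonnegative Laplace--Beltrami operator. Set $\cR_\tau:=\nabla(\tau+\cL)^{-1/2}$ and $\cR:=\cR_0$. The spaces
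\[
\frh^1_{\cR_\tau}(N):=\{f\in L^1(N): |\cR_\tau f|\in L^1(N)\},\qquad
H^1_{\cR}(N):=\{f\in L^1(N): |\cR f|\in L^1(N)\},
\]
where $\tau>0$, are to be compared with the atomic spaces $\frh^1(N)$ and $H^1(N)$, respectively. By results of E.~Russ \cite{Ru}, the Riesz transform maps atoms into $L^1(N)$ under the doubling condition and the Poincar\'e inequality, or their local versions if $\tau$ is large. The issue is the reverse inclusion.

S.~Meda and G.~Veronelli \cite{MVe} proved that $\frh^1_{\cR_\tau}(N)=\frh^1(N)$ for large $\tau$ when $N$ has Ricci curvature bounded from below and positive injectivity radius. A.~Martini, Meda, M.~Vallarino and Veronelli \cite[Section~2]{MMVV} extended this to all $\tau>0$, under the same two assumptions. The global problem for doubling manifolds was raised in the introduction of \cite{MaMV1}. The introduction of \cite{MMVV} asks, more specifically, whether $H^1_\cR(N)$ agrees with the heat maximal Hardy space if $N$ is doubling and satisfies the two assumptions above. By contrast, the weak type $(1,1)$ of $\cR$ has recently been established on all complete manifolds \cite{CJLL}.

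Our first result, Theorem~\ref{t: main}, removes the assumption on the injectivity radius. If $\Ric_N\ge-\kappa^2$, then
\[
\frh^1_{\cR_\tau}(N)=\frh^1(N)\qquad\forall\tau>0,
\]
with constants that depend only on $\kappa$, $\tau$ and the dimension. Thus manifolds with cusps, and other collapsing manifolds, are covered. When $\kappa=0$ the same proof gives $H^1_\cR(N)=H^1(N)$. (For related estimates on products of manifolds with nonnegative Ricci curvature, see \cite[Section~5]{CFHW}.)

In view of Russ' theorem, one would next like to assume only doubling and the Poincar\'e inequality. Our second result, Theorem~\ref{t: counter}, shows that this is impossible. We construct a complete surface $M$ with bounded curvature and positive injectivity radius which is doubling and satisfies the $L^1$ Poincar\'e inequality and the Li--Yau estimates for the heat kernel and its gradient, at all scales. In particular $\cR$ is bounded on $L^p(M)$ for every $p$ in $(1,\infty)$. Nevertheless,
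\[
H^1(M)\subsetneq H^1_\cR(M).
\]
On such a manifold $H^1(M)$ is the heat maximal Hardy space \cite{AMR,DKKP}, so the question in \cite{MMVV} has a negative answer. A conformal change of $M$ gives a locally doubling surface with a local Poincar\'e inequality on which the local characterisation fails for every $\tau>0$.

Like that of \cite{MVe}, our proof of the positive result rests on the idea of Stein and Weiss that a power $q<1$ of the gradient of a harmonic function may be subharmonic. Negative curvature produces an error term, which M.~Dindo\v s \cite{Di} and \cite{MVe} handle by means of Green potentials. We use the parameter $\tau$ to absorb this term. We then obtain the atoms directly from the divergence theorem, by cutting $N\times(0,\infty)$ along the level sets of a maximal function, in the manner of A.P.~Calder\'on \cite{Ca} and J.M.~Wilson \cite{W}. This avoids the maximal characterisation of $\frh^1(N)$ in \cite{MaMV2}, which assumes a positive injectivity radius.

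The surface $M$ is a smooth, large scale relative of the spaces of T.J.~Laakso \cite{Laa}. The reason for the counterexample is as follows. On the line, the functions $g'$ and $\cL^{1/2}g$ are orthogonal. On an interval with Dirichlet conditions they can be almost equal, because the constant $\pi$ in Hilbert's inequality is sharp. The branching of $M$ imposes Dirichlet conditions at infinitely many scales without destroying the Poincar\'e inequality. This allows us to find $g$ such that both $\nabla g$ and $\cL^{1/2}g$ are close to the same Riesz product.

Section~\ref{s: background} collects notation and preliminary estimates. Section~\ref{s: maximal} contains the maximal inequality, and Section~\ref{s: local} the proof of Theorem~\ref{t: main}. The surface $M$ is studied in Section~\ref{s: surface}, and Theorem~\ref{t: counter} is proved in Section~\ref{s: failure}.

The letters $c$ and $C$ stand for positive constants whose values need not be the same at each occurrence. Functions are real valued, and norms of vector fields are the norms of their lengths.

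\section{Background material and preliminary estimates}\label{s: background}

\subsection{Standing assumptions}
All manifolds are complete, connected and noncompact. We write $n$, $d$ and $\nu$ for the dimension, the distance and the measure of $N$, and $B_r(x)$ for its balls. Set $\cL_\tau:=\tau+\cL$ and $\cH_t:=\e^{-t\cL}$, and let $h_t$ be the heat kernel. The semigroup $\cP^\tau_t:=\exp(-t\cL_\tau^{1/2})$ satisfies
\begin{equation}\label{f: subordination}
\cP_t^\tau=\int_0^\infty \e^{-\tau r}\,\cH_r\wrt\mu_t(r),
\end{equation}
where the $\mu_t$ are probability measures independent of $\tau$. We write $\cP_t$ for $\cP^0_t$.

Consider the following conditions, where $C$ is independent of $x$, $r$ and $\zeta$, and $\zeta_B$ is the mean of $\zeta$ on $B$:
\begin{itemize}
\item[(D)] $\nu(B_{2r}(x))\le C\,\nu(B_r(x))$;
\item[(P)] $\int_{B_r(x)}|\zeta-\zeta_{B_r(x)}|\wrt\nu\le Cr\int_{B_{Cr}(x)}|\nabla\zeta|\wrt\nu$ for all smooth $\zeta$;
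\item[(G)] $|\nabla\zeta(x)|\le Cr^{-1}\sup_{B_r(x)}|\zeta|$ for all $\zeta$ harmonic in $B_r(x)$.
\end{itemize}
Their \emph{local} versions are obtained by requiring $r\le1$. Conditions (D) and (P) imply the $L^2$ Poincar\'e inequality \cite{HK}. Hence they imply two-sided Gaussian bounds for $h_t$ and the scale invariant H\"older estimate for harmonic functions \cite[Chapter~5]{SC}. If (G) also holds, then, by \cite[Section~1.1]{CJKS},
\begin{equation}\label{f: LY}
h_t(x,y)+\sqrt t\,|\nabla_xh_t(x,y)|\le \frac{C}{\nu(B_{\sqrt t}(x))}\,\e^{-c\,d(x,y)^2/t}
\end{equation}
for all $t>0$, and $\cR$ is bounded on $L^p(N)$ for $1<p<\infty$ \cite{ACDH}.

When $\Ric_N\ge-\kappa^2$, the following hold with constants depending only on $n$ and $\kappa$:
\begin{enumerate}
\item[(i)] $\nu(B_R(x))\le (R/r)^n\,\e^{C\kappa R}\,\nu(B_r(x))$ for $0<r\le R$ (Bishop--Gromov);
\item[(ii)] \eqref{f: LY} holds for $t\le 1$, and for all $t$ if $\kappa=0$ \cite{LY};
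\item[(iii)] the Hodge heat semigroup $\vec\cH_t$ on vector fields satisfies $\Div\vec\cH_tX=\cH_t\Div X$ and $|\vec\cH_tX|\le \e^{\kappa^2t}\,\cH_t|X|$ for smooth compactly supported $X$ \cite{Ba};
\item[(iv)] $|\nabla\log\zeta(x)|\le C(r^{-1}+\kappa)$ if $\zeta$ is positive and harmonic in $B_r(x)$ \cite{CY}.
\end{enumerate}

\subsection{Hardy spaces}
\begin{definition}
A \emph{standard atom} is a function $b$ supported in a ball $B$, with $\|b\|_2\le\nu(B)^{-1/2}$ and $\int b\wrt\nu=0$. A \emph{global atom} is a function supported in a ball $B$ of radius $1$, with $\|b\|_2\le\nu(B)^{-1/2}$. The space $H^1(N)$ consists of the sums $\sum_j\lambda_jb_j$ of standard atoms with $\sum_j|\lambda_j|<\infty$, and the norm is the infimum of $\sum_j|\lambda_j|$. The space $\frh^1(N)$ is defined in the same way, using global atoms and standard atoms of radius at most $1$.
\end{definition}

Both are Banach spaces, continuously included in $L^1(N)$.

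\subsection{The Riesz transforms}
For $f$ in $L^1(N)$ we define $\cR_\tau f$ as a distribution by
\begin{equation}\label{f: def R}
\langle\cR_\tau f,X\rangle:=-\langle f,\cL_\tau^{-1/2}\Div X\rangle,\qquad
\cL_\tau^{-1/2}=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\,\e^{-\tau t}\,\cH_t\wrt t,
\end{equation}
where $X$ is a smooth compactly supported vector field. If $\tau>0$, then $\cL_\tau^{-1/2}$ has norm at most $\tau^{-1/2}$ on $L^1(N)$ and $L^\infty(N)$, so this makes sense.

We consider $\tau=0$ only when (D) and \eqref{f: LY} hold at all scales. Since $N$ is connected and noncompact, (D) gives $\nu(B_r(x))\ge c\,r^{c}\,\nu(B_1(x))$ for $r\ge1$. Integrating by parts when $t\geq 1$, we get
\begin{equation}\label{f: bounded}
\int_0^\infty t^{-1/2}\,\|\cH_t\Div X\|_\infty\wrt t\le C\,\|\Div X\|_\infty+C\int_N\frac{|X(x)|}{\nu(B_1(x))}\wrt\nu(x).
\end{equation}

In either case $\cR_\tau$ is continuous from $L^1(N)$ to distributions, and it agrees on $L^1\cap L^2$ with the usual contraction on $L^2$. Hence $\frh^1_{\cR_\tau}(N)$ and $H^1_\cR(N)$ are Banach spaces with the norm $\|f\|_1+\|\cR_\tau f\|_1$.

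From here to the end of Section~\ref{s: local} we assume that $\Ric_N\ge-\kappa^2$, and that either $\tau>0$ or $\tau=\kappa=0$. We set $s:=1$ in the first case and $s:=\infty$ in the second. ``Atom'' refers to $\frh^1(N)$ if $s=1$ and to $H^1(N)$ if $s=\infty$. Constants depend only on $n$, $\kappa$ and $\tau$.

The next lemma is essentially known (see \cite{Ru,MMVV,Ba}). We give the proof to show that it needs no lower bound on the volume of balls.

\begin{lemma}\label{l: prelim}
The following hold:
\begin{enumerate}
\item[(i)] $\|\cR_\tau b\|_1\le C$ for every atom $b$;
\item[(ii)] if $\tau,\tau'>0$, then $\cR_\tau-\cR_{\tau'}$ is bounded on $L^1(N)$, with a bound depending only on $n$, $\kappa$, $\tau$ and $\tau'$;
\item[(iii)] if $\tau\ge\kappa^2$ and $f$ and $|\cR_\tau f|$ are integrable, then $|\cR_\tau\cP^\tau_tf|\le\cP_t|\cR_\tau f|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{f: LY} and volume comparison, for $t\le s^2$ and $r\ge0$,
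\[
\int_{d(x,y)\ge r}\big(|\nabla_xh_t(x,y)|+|\nabla_yh_t(x,y)|\big)\wrt\nu(x)\le C\,t^{-1/2}\,\e^{-cr^2/t}.
\]
Hence $\nabla\cH_t$ has norm at most $C\min(t,s^2)^{-1/2}$ on $L^1(N)$ for every $t>0$. This proves (ii), because $t^{-1/2}\,|\e^{-\tau t}-\e^{-\tau' t}|\max(t^{-1/2},1)$ is integrable on $(0,\infty)$.

Next we prove (i). Let $b$ be supported in a ball $B$ of radius $r$. The $L^2$ bound gives $\|\cR_\tau b\|_{L^1(2B)}\le C$. If $r^2<t\le s^2$, then $b$ is a standard atom, and integration of $\nabla_yh_{t/2}$ along geodesics gives $\|\cH_{t/2}b\|_1\le Cr\,t^{-1/2}$. Thus $\|\nabla\cH_tb\|_{L^1(N\setminus2B)}$ is at most $Ct^{-1/2}\e^{-cr^2/t}$ for $t\le r^2$, at most $Cr/t$ for $r^2<t\le s^2$, and at most $C$ for $t>s^2$. Integrating against $t^{-1/2}\e^{-\tau t}$ proves (i).

Finally we prove (iii). Let $X$ be smooth with compact support. The field $X_t:=\vec\cH_tX$ and its divergence have Gaussian decay at infinity. Choose smooth compactly supported cut-offs $\chi_j$ with $0\le\chi_j\le1$, $\chi_j=1$ on $B_j(o)$ and $|\nabla\chi_j|\le1$. Then $\cL_\tau^{-1/2}\Div((1-\chi_j)X_t)$ tends to $0$ uniformly; for $\tau=0$ use \eqref{f: bounded} and volume comparison. So \eqref{f: def R}, applied to $\chi_jX_t$, yields $\langle\cR_\tau f,X_t\rangle=\langle\cR_\tau\cH_tf,X\rangle$. It follows that $|\cR_\tau\cH_tf|\le\e^{\kappa^2t}\cH_t|\cR_\tau f|$, and we conclude by \eqref{f: subordination}.
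\end{proof}

\section{A maximal inequality}\label{s: maximal}

In this section $\tau\ge2\kappa^2$, and $f\ne0$ is such that $f$ and $|\cR_\tau f|$ are integrable. Let $\Nabla$ and $\DDelta$ be the gradient and the (negative) Laplacian of $N\times\BR$. On $N\times(0,\infty)$ define
\[
a(\cdot,t):=\cP^\tau_tf,\qquad V(\cdot,t):=\cR_\tau\cP_t^\tau f,\qquad u(\cdot,t):=\cL_\tau^{-1/2}\cP^\tau_tf.
\]
When $\tau>0$, we have $\Nabla u=(V,-a)$ and $\DDelta u=\tau u$. When $\tau=0$, we omit the definition of $u$ and all terms containing a factor $\tau$ or $\sqrt\tau$. Letting $\tau\downarrow0$ in the two identities shows that in this case $(V,-a)$ is closed and divergence free, so it is locally the gradient of a harmonic function $u$. In both cases these functions are smooth, and
\begin{equation}\label{f: CR}
\Div V=\partial_ta+\tau u.
\end{equation}
Set
\[
F:=\big(a^2+|V|^2+\tau u^2\big)^{1/2},\qquad q:=1-\frac1{2n+2}.
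\]

\begin{lemma}\label{l: subharmonic}
The function $F^q$ is subharmonic on $N\times(0,\infty)$.
\end{lemma}

\begin{proof}
Let $E:=F^2=|\Nabla u|^2+\tau u^2$. Denote by $H$ the Hessian of $u$, and by $|H|$ and $\|H\|$ its Hilbert--Schmidt and operator norms. Set
\[
Q:=|H|^2+\tau|\Nabla u|^2,\qquad \Gamma:=\|H\|^2+\tau|\Nabla u|^2.
\]
Bochner's formula gives
\[
\tfrac12\DDelta E\ge Q+(\tau-\kappa^2)E\ge Q+\tfrac12\tau E.
\]
Since $\frac12\Nabla E=H\Nabla u+\tau u\Nabla u$, Schwarz's inequality gives $\frac14|\Nabla E|^2\le\Gamma E$.

The symmetric matrix $\operatorname{diag}(H,-\tau u)$ has order $n+2$ and trace $0$. Therefore $\frac{n+2}{n+1}\|H\|^2\le|H|^2+\tau^2u^2$, whence $\frac{n+2}{n+1}\Gamma\le Q+\tau E$. Averaging this with the trivial bound $\Gamma\le Q$, we obtain $(2-q)\Gamma\le\frac12\DDelta E$. Consequently, for $\vep>0$,
\[
\DDelta(E+\vep)^{q/2}=q\,(E+\vep)^{q/2-1}\Big[\frac12\DDelta E-(2-q)\frac{|\Nabla E|^2}{4(E+\vep)}\Big]\ge0.
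\]
Now let $\vep\downarrow0$.
\end{proof}

\begin{proposition}\label{p: maximal}
There is a positive lower semicontinuous function $G^*$ on $N$ such that $\|G^*\|_1\le C(\|f\|_1+\|\cR_\tau f\|_1)$, $|f|\le G^*$ almost everywhere, and
\begin{equation}\label{f: nontangential}
F(x,t)\le G^*(z)\qquad\text{whenever } 0<t\le s\text{ and } d(x,z)\le4t.
\end{equation}
\end{proposition}

\begin{proof}
Set $p:=1/q$ and $G:=|f|+|\cR_\tau f|+\sqrt\tau\,|\cL_\tau^{-1/2}f|$. Then $\|G\|_1\le2\|f\|_1+\|\cR_\tau f\|_1$. By \eqref{f: subordination} and Lemma~\ref{l: prelim}~(iii), $F(\cdot,t)\le\cP_tG$. We \emph{claim} that
\begin{equation}\label{f: majorant}
F(\cdot,t)^q\le\cP_t(G^q).
\end{equation}

The function $v:=(F^q-\cP_t(G^q))_+$ is continuous and subharmonic. Set $\Theta(t):=\|v(\cdot,t)\|_p^p$. Clearly $\Theta\le\|G\|_1$. Moreover
\[
\Theta(t)^{1/p}\le\|\cP_tG-G\|_1^{1/p}+\|G^q-\cP_t(G^q)\|_p,
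\]
which tends to $0$ as $t\downarrow0$. Caccioppoli's inequality for nonnegative subharmonic functions (see \cite{Y}) states that
\[
\iint\chi^2\,|\Nabla v^{p/2}|^2\le C_p\iint v^p\,|\Nabla\chi|^2
\]
for compactly supported Lipschitz $\chi$. Since $N$ is complete, it follows that $|\Nabla v^{p/2}|$ is in $L^2(N\times I)$ for each compact $I\subset(0,\infty)$. Hence $|\Nabla v^p|$ is in $L^1(N\times I)$.

Test the subharmonic function $v^p$ against $\chi_j(x)\psi(t)$, where $0\le\psi\in C_c^\infty(0,\infty)$ and the $\chi_j$ are as in the proof of Lemma~\ref{l: prelim}. Letting $j\to\infty$ gives $\int\Theta\,\psi''\ge0$. So $\Theta$ agrees almost everywhere with a bounded convex function on $(0,\infty)$, which must be nonincreasing. As it tends to $0$ at $0$, it vanishes, and \eqref{f: majorant} follows.

The Cheng--Yau estimate on $N\times\BR$ gives $C_1\ge1$ such that $\cP_t(G^q)(x)\le C_1\cP_t(G^q)(z)$ for $d(x,z)\le4t$ and $t\le s$. Define $G^*:=\big(C_1\sup_{t>0}\cP_t(G^q)\big)^p$. Then \eqref{f: nontangential} holds, and $G\le G^*$ almost everywhere. The maximal theorem for symmetric diffusion semigroups \cite[p.~73]{St} gives $\|G^*\|_1\le C\|G^q\|_p^p=C\|G\|_1$.
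\end{proof}

\section{Analysis of the local Riesz transform}\label{s: local}

We first record a simple criterion for membership of $\frh^1(N)$.

\begin{lemma}\label{l: remainder}
Suppose that $j\ge0$ is an integer, that $0\le W\in L^1(N)$, and that $w$ is measurable and satisfies $|w(x)|\le W(z)$ whenever $d(x,z)\le2^{1-j}$. Then $\|w\|_{\frh^1}\le C(j+1)\|W\|_1$.
\end{lemma}

\begin{proof}
Cover $N$ by balls $B$ of radius $2^{-j}$ with bounded overlap. Split $w$ accordingly into pieces $w_B$ with $|w_B|\le\One_B\inf_BW$. Set $e_i:=\One_{2^iB}/\nu(2^iB)$ and $c_B:=\int w_B\wrt\nu$. Then
\[
w_B=(w_B-c_Be_0)+c_B\sum_{i=0}^{j-1}(e_i-e_{i+1})+c_Be_j.
\]
Each of these $j+2$ terms is an atom times a number of size at most $C\int_BW\wrt\nu$. Sum over $B$.
\end{proof}

\begin{theorem}\label{t: main}
Suppose that $N$ is a complete connected noncompact Riemannian manifold of dimension $n$ with $\Ric_N\ge-\kappa^2$. The following hold:
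\begin{enumerate}
\item[(i)] $\frh^1_{\cR_\tau}(N)=\frh^1(N)$ for every $\tau>0$;
\item[(ii)] if $\kappa=0$, then $H^1_\cR(N)=H^1(N)$.
\end{enumerate}
The norms are equivalent, with constants depending only on $n$, $\kappa$ and $\tau$.
\end{theorem}

\begin{proof}
The atomic spaces are continuously included in the Riesz--Hardy spaces, by Lemma~\ref{l: prelim}~(i) and the continuity of $\cR_\tau$ from $L^1(N)$ to distributions. For the converse, Lemma~\ref{l: prelim}~(ii) allows us to assume that $\tau\ge2\kappa^2$. We use the notation of Section~\ref{s: maximal}. It suffices to bound the atomic norm of $f$ by $C\|G^*\|_1$.

For $k$ in $\BZ$ set
\[
\Omega_k:=\{G^*>2^k\},\qquad \delta_k:=\min\big(s,d(\cdot,N\setminus\Omega_k)\big).
\]
The sets $\Omega_k$ are open, and $\sum_k2^k\nu(\Omega_k)\le2\|G^*\|_1$. The functions $\delta_k$ are finite, because $\nu(N)=\infty$ if $s=\infty$. They are $1$-Lipschitz, and they decrease to $0$ as $k\to\infty$. By \eqref{f: nontangential},
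\begin{equation}\label{f: sawtooth}
F(x,t)\le2^k\qquad\text{if } \delta_k(x)<s,\quad \delta_k(x)\le t\le s\quad\text{and}\quad t>0.
\end{equation}
Define
\[
W_k:=\int_0^{\delta_k}V(\cdot,t)\wrt t,\qquad
f_k:=\begin{cases}a(\cdot,\delta_k)+\langle V(\cdot,\delta_k),\nabla\delta_k\rangle&\text{on }\Omega_k,\\ f&\text{elsewhere.}\end{cases}
\]
Since $\|F(\cdot,t)\|_1\le\|G\|_1$, the fields $W_k$ are locally integrable, and they tend to $0$ in $L^1_{\mathrm{loc}}$ as $k\to\infty$. Almost everywhere, $|f_k|\le2^{k+1}$ on $\{\delta_k<s\}$ and $f_k=a(\cdot,1)$ on $\{\delta_k=s\}$. For $0<\vep<s$ the chain rule and \eqref{f: CR} give
\[
\Div\int_\vep^{\max(\delta_k,\vep)}V\wrt t=\One_{\{\delta_k>\vep\}}\Big(f_k-a(\cdot,\vep)+\tau\int_\vep^{\delta_k}u\wrt t\Big).
\]
Letting $\vep\downarrow0$ we obtain, in the sense of distributions,
\begin{equation}\label{f: flux}
\Div W_k=f_k-f+\tau\int_0^{\delta_k}u\wrt t.
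\end{equation}

Set $Y_k:=W_k-W_{k+1}$. Both $Y_k$ and $\Div Y_k$ vanish almost everywhere on $N\setminus\Omega_k$ and on $\{\delta_{k+1}=s\}$. At the remaining points \eqref{f: sawtooth} applies with $k+1$ in place of $k$. Hence
\begin{equation}\label{f: Yk}
|Y_k|\le2^{k+1}\delta_k,\qquad|\Div Y_k|\le C\,2^k\,\One_{\Omega_k}.
\end{equation}

Fix $k$, and choose a maximal disjoint family of balls with centres $x_j$ in $\Omega_k$ and radii $\delta_k(x_j)/20$. The concentric balls of radii $\delta_k(x_j)/4$ cover $\Omega_k$. The concentric balls $B_j$ of radii $\delta_k(x_j)/2$ lie in $\Omega_k$, and they have bounded overlap by volume comparison. So there is a Lipschitz partition of unity $\{\psi_j\}$ on $\Omega_k$ with $\psi_j$ supported in $B_j$ and $|\nabla\psi_j|\le C/\delta_k(x_j)$. The function
\[
\Div(\psi_jY_k)=\psi_j\Div Y_k+\langle\nabla\psi_j,Y_k\rangle
\]
is supported in $B_j$, has integral $0$, and is bounded by $C2^k$ by \eqref{f: Yk}. The sum of these functions over $j$ is $\Div Y_k$. Therefore $\Div Y_k$ has atomic norm at most $C2^k\nu(\Omega_k)$, and $\sum_k\Div Y_k$ has atomic norm at most $C\|G^*\|_1$.

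By \eqref{f: flux}, for every $k_0$,
\[
f=f_{k_0}+\tau\int_0^{\delta_{k_0}}u\wrt t-\sum_{k\ge k_0}\Div Y_k.
\]
Let $k_0\to-\infty$. If $s=\infty$, then $f_{k_0}\to0$ uniformly, so $f=-\sum_k\Div Y_k$, and (ii) follows.

If $s=1$, then $\delta_{k_0}$ is eventually equal to $1$ on each compact set, because $G^*$ is locally bounded away from $0$. Hence
\[
f=a(\cdot,1)+\sum_{j\ge0}\tau\int_{2^{-j-1}}^{2^{-j}}u\wrt t-\sum_k\Div Y_k.
\]
By \eqref{f: nontangential} and Lemma~\ref{l: remainder}, $\|a(\cdot,1)\|_{\frh^1}\le C\|G^*\|_1$, and the $j$th term of the first series has norm at most $C\sqrt\tau\,2^{-j}(j+1)\|G^*\|_1$. This proves (i).
\end{proof}

\section{The surface $M$}\label{s: surface}

\subsection{Construction}
From now on $x$ and $y$ are the coordinates on the flat cylinder $\BR\times\BT$, where $\BT=\BR/\BZ$, and points of surfaces are denoted by $p$. For $k\ge1$ set
\[
r_k:=4^{k^2+1},\qquad Z_k:=r_k\big(\BZ+\tfrac12\big),\qquad Z:=\bigcup_kZ_k.
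\]
If $l>k$, then $Z_l\subset r_k\BZ$. Hence distinct points of $\bigcup_{l\ge k}Z_l$ are at distance at least $r_k/2\geq 8$.

Take one copy of the cylinder, called a \emph{sheet}, for each sequence $\omega=(\omega_k)_{k\ge1}$ of signs with only finitely many terms equal to $-1$. Let $\sigma_k$ change the sign of $\omega_k$. For each $k$ and each $z$ in $Z_k$, cut every sheet along $\{z\}\times[0,1/2]$, and glue the left lip in the sheet $\omega$ to the right lip in the sheet $\sigma_k\omega$. We call these cuts \emph{slits of level $k$}. The result is a connected branched covering $M$ of the cylinder, with simple branch points at the ends of the slits. Let $\nu_0$ be its flat measure.

Near a branch point the flat metric is $4|w|^2|\mathrm dw|^2$, where $w^2$ is a translate of $x+iy$. On the disc $|w|^2<1/8$ replace $4|w|^2$ by a smooth positive radial function which agrees with it near the boundary and gives the disc the same area. Use the same function at all branch points. We obtain a smooth metric on $M$, with measure $\mathrm d\nu=\rho\wrt\nu_0$, where $\rho=\rho(x,y)\ge c>0$.

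A \emph{junction of level $k$} is a component of $\{|x-z|\le1\}$ with $z$ in $Z_k$. It involves two sheets $\omega$ and $\sigma_k\omega$. All junctions are isometric to one compact connected surface, and $M$ consists of junctions joined by flat tubes. So $M$ is complete, and has bounded curvature and positive injectivity radius. We shall use the following facts:
\begin{enumerate}
\item[(a)] the $\sigma_k$ act on $M$ as commuting isometries which preserve $x$ and $\nu_0$;
\item[(b)] by conformal invariance, Dirichlet integrals and harmonic functions may be computed in the flat metric; in particular $x$ is smooth and harmonic, and $|\nabla x|\le C_0$ for some $C_0\ge1$;
\item[(c)] $\nu=\nu_0$ off the junctions, and on each junction $J$
\begin{equation}\label{f: two measures}
\Big|\int_J\zeta\wrt\nu-\int_J\zeta\wrt\nu_0\Big|\le C\int_J|\nabla\zeta|\wrt\nu
\end{equation}
for Lipschitz $\zeta$, because $\nu(J)=\nu_0(J)$, $\nu_0\le C\nu$ and $J$ supports a Poincar\'e inequality.
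\end{enumerate}

\subsection{Boxes}
Let $I$ be a compact interval of length $|I|\ge2$ whose ends are at distance at least $1$ from $Z$. A \emph{box over $I$} is a component $Q$ of $\{x\in I\}$. Set
\[
S(I):=\{k:Z_k\cap I\neq\emptyset\},\qquad k(r):=\#\{k:r_k\le r\}.
\]
The sheets of $Q$ form one orbit of the group generated by the $\sigma_k$ with $k$ in $S(I)$. The set $S(I)$ contains $1,\dots,k(|I|)$. If $k<l$ are both in $S(I)$, then $r_k\le2|I|$. Hence $S(I)$ has at most two further elements, and
\begin{equation}\label{f: box}
\nu(Q)\asymp|I|\,2^{k(|I|)},\qquad\sum_{k\in S(I)}\min(r_k,|I|)\le C|I|.
\end{equation}
Travelling along the line $y=3/4$ to a junction of level $k$, and returning on the other sheet, we see that
\begin{equation}\label{f: flip}
d(p,\sigma_kp)\le C\min(r_k,|I|)\qquad\forall p\in Q\quad\forall k\in S(I).
\end{equation}
Thus $\diam Q\le C|I|$. Since $|\nabla x|\le C_0$, for every $p$ in $M$ and $r\ge1$ there is a box $Q$ over an interval $I$ such that
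\begin{equation}\label{f: ball box}
B_r(p)\subset Q\subset B_{Cr}(p),\qquad r\le|I|\le Cr.
\end{equation}

\begin{proposition}\label{p: geometry}
The surface $M$ satisfies \emph{(D)}, \emph{(P)} and \emph{(G)}.
\end{proposition}

\begin{proof}
For bounded radii all three conditions follow from the local structure of $M$. For $r\ge1$, \eqref{f: box} and \eqref{f: ball box} give $\nu(B_r(p))\asymp r\,2^{k(r)}$, which implies (D).

Next we prove (P). Let $Q$ be a box over $I$, and set $\mathcal I:=\int_Q|\nabla\zeta|\wrt\nu$. Since $\rho\ge c$, the corresponding flat integral is at most $C\mathcal I$. Fix $k$ in $S(I)$, and set
\[
w:=\zeta-\zeta\circ\sigma_k,\qquad W(x):=\sum_\omega\int_\BT|w(x,y,\omega)|\wrt y,
\]
where $\omega$ runs over the sheets of $Q$. The gluing only permutes these sheets, so $W$ is absolutely continuous on $I$, and $|W'|\le\sum_\omega\int_\BT|\partial_xw|\wrt y$. The function $w$ has mean $0$ on each junction of level $k$. Hence, for $z$ in $Z_k\cap I$,
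\[
\int_{z-1}^{z+1}W\wrt x\le C\int_{Q\cap\{|x-z|\le1\}}|\nabla w|\wrt\nu.
\]
Divide $I$ into intervals of length at most $2\min(r_k,|I|)$, each containing one of these intervals $[z-1,z+1]$. Applying the fundamental theorem of calculus on each of them, we get
\[
\int_Q|\zeta-\zeta\circ\sigma_k|\wrt\nu_0\le C\min(r_k,|I|)\,\mathcal I.
\]
Let $\bar\zeta$ be the average of $\zeta$ over the sheets of $Q$. By the triangle inequality and \eqref{f: box}, $\int_Q|\zeta-\bar\zeta|\wrt\nu_0\le C|I|\,\mathcal I$. The Poincar\'e inequality on the flat cylinder $I\times\BT$ gives a constant $c_Q$ with $\int_Q|\bar\zeta-c_Q|\wrt\nu_0\le C|I|\,\mathcal I$. By \eqref{f: two measures}, $\int_Q|\zeta-c_Q|\wrt\nu\le C|I|\,\mathcal I$, and (P) follows from \eqref{f: ball box}.

Finally we prove (G). Let $\zeta$ be harmonic near a box $Q$ over $I$, and invariant under $\sigma_1,\dots,\sigma_{k-1}$. Suppose that $p\in Q$, that $r\le r_k/8$ and that $I':=[x(p)-r,x(p)+r]\subset I$. We \emph{claim} that
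\begin{equation}\label{f: claim}
|\nabla\zeta(p)|\le Cr^{-1}\sup_{Q\cap\{x\in I'\}}|\zeta|.
\end{equation}

We may assume that the supremum is $1$ and that $r\ge16$. By invariance and the removability of isolated singularities, $\zeta$ is also harmonic on the surface in which the slits of level less than $k$, and their smoothings, are omitted. Since $\rho\ge c$, it suffices to bound the gradient there. At most one point $z$ of $I'$ still carries slits. If there is none, or if $|x(p)-z|>r/4$, then \eqref{f: claim} is the usual gradient estimate on a flat cylinder.

Otherwise, let $J$ be the junction over $z$ that involves the sheet of $p$, and let $\alpha$ be the oscillation of $\zeta$ on $J$. On each of the four tubes $1\le|x-z|\le r/2$ issuing from $J$, comparison with linear functions of $x$ gives
\[
\min_J\zeta-C|x-z|/r\le\zeta\le\max_J\zeta+C|x-z|/r.
\]
So the oscillation of $\zeta$ on the fixed larger surface $\{|x-z|\le2\}$ is at most $\alpha+C/r$. Harnack's inequality on that surface gives $\alpha\le\theta(\alpha+C/r)$ with a fixed $\theta<1$, whence $\alpha\le C/r$. Thus $\zeta$ differs from a constant by at most $C(1+|x-z|)/r$ on $J$ and the four tubes. The claim follows from interior estimates if $|x(p)-z|\le2$. In the remaining case it follows from the flat gradient estimate at scale $|x(p)-z|/2$.

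Now let $\zeta$ be harmonic in $B_r(p)$, with $|\zeta|\le1$ and $r$ large. This ball contains a box $Q\ni p$ over an interval $I$ such that $|I|\ge cr$ and $x(p)$ lies in the middle half of $I$. Let $\BE_k$ be the average over the group generated by $\sigma_1,\dots,\sigma_k$, with $\BE_0$ the identity, and let $k_0:=k(|I|)$. On $Q$ write
\[
\zeta=\BE_{k_0}\zeta+\sum_{k=1}^{k_0}\zeta_k,\qquad\zeta_k:=\BE_{k-1}\zeta-\BE_k\zeta.
\]
By \eqref{f: claim} with radius $|I|/8$, $|\nabla\BE_{k_0}\zeta(p)|\le C/|I|$.

The function $\zeta_k$ is harmonic, bounded by $1$, invariant under $\sigma_1,\dots,\sigma_{k-1}$ and odd under $\sigma_k$. By \eqref{f: flip} and the H\"older estimate implied by (D) and (P), there is $C_1$ such that
\[
2|\zeta_k(p')|=|\zeta_k(p')-\zeta_k(\sigma_kp')|\le\sup_{B_{C_1r_k}(p')}|\zeta_k|
\]
whenever this ball lies in $Q$. Iterating, we find that $|\zeta_k|\le C\e^{-c|I|/r_k}$ on $Q\cap\{|x-x(p)|\le|I|/8\}$. Then \eqref{f: claim} with radius $r_k/8$ gives
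\[
|\nabla\zeta_k(p)|\le Cr_k^{-1}\,\e^{-c|I|/r_k}\le Cr_k/|I|^2.
\]
Summing over $k\le k_0$ proves (G).
\end{proof}

\section{Failure of the Riesz characterisation}\label{s: failure}

\subsection{The profile}
For a sine polynomial $\Phi(\xi)=\sum_jc_j\sin\pi j\xi$ on $[0,1]$, set $\Lambda\Phi(\xi):=\sum_j\pi j\,c_j\sin\pi j\xi$. Thus $\Lambda$ is the square root of the Dirichlet Laplacian. The next lemma uses the classical almost extremal sequence for Hilbert's inequality \cite[Chapter~IX]{HLP}.

\begin{lemma}\label{l: profile}
For every $\eta>0$ there are a sine polynomial $\Phi$ and a nonzero $\beta$ in $C_c^\infty(0,1)$ such that $|\beta|\le1/2$ and
\[
\|\Phi'-\beta\|_{L^2(0,1)}+\|\Lambda\Phi-\beta\|_{L^2(0,1)}\le\eta\,\|\beta\|_{L^2(0,1)}.
\]
\end{lemma}

\begin{proof}
Take $\pi j\,c_j=j^{-1/2}$ for $1\le j\le D$, and set $L:=\sum_{j\le D}1/j$. Then $\|\Phi'\|_2^2=\|\Lambda\Phi\|_2^2=L/2$. Symmetrising in $i$ and $j$, we get
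\[
2\int_0^1\Phi'\,\Lambda\Phi\wrt\xi=\sum_{i,j\le D}\frac1{\sqrt{ij}}\int_0^1\sin\pi(i+j)\xi\wrt\xi=\frac2\pi\sum_{\substack{i,j\le D\\ i+j\text{ odd}}}\frac1{\sqrt{ij}\,(i+j)}.
\]
For fixed $j$, the sum over $i$ is at least
\[
\frac1{2\sqrt j}\int_2^D\frac{\mathrm dt}{\sqrt t\,(t+j)}\ge\frac1j\Big(\frac\pi2-\sqrt{\frac jD}-\sqrt{\frac2j}\Big).
\]
So the last double sum is at least $\pi L/2-6$, and $\|\Phi'-\Lambda\Phi\|_2^2\le12/\pi$. Choose $\beta$ in $C_c^\infty(0,1)$ with $\|\Phi'-\beta\|_2\le1$. Since $L\to\infty$ as $D\to\infty$, the required inequality holds for large $D$. Finally multiply $\Phi$ and $\beta$ by a small constant.
\end{proof}

\subsection{A Riesz product}
Fix $T\ge1$. Take $\Phi$ and $\beta$ as above with $\eta=\e^{-T}$. Set $\gamma:=\|\beta\|_2^2$, and choose an integer $m$ with $T\le m\gamma\le T+1$. Let $\ell$ be a large integer. The symbols $o(\cdot)$ and $O(\cdot)$ refer to the limit $\ell\to\infty$ with $T$ fixed, whereas $c$ and $C$ depend neither on $T$ nor on $\ell$. Sums over $k$ run over $\ell-m\le k<\ell$. In this range $r_k\to\infty$ and $r_k/r_{k+1}\to0$.

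Set $R:=r_\ell/16$. Let $U$ be the part of $\{R<x<5R\}$ formed by the sheets with $\omega_l=1$ for all $l\ge\ell$. Its closure is a box; we write $|U|$ for $\nu(U)=\nu_0(U)$. For a function $\Psi$ on $[0,1]$, set $\Psi_k:=\Psi(\{x/r_k-1/2\})$, where braces denote the fractional part. If $\Psi$ is Lipschitz and vanishes at $0$ and $1$, then $\omega_k\Psi_k$ is a Lipschitz function on $M$, with constant $O(1/r_k)$. Indeed, $\omega_k$ jumps only across the slits of level $k$, where $\Psi_k=0$.

Fix a nonzero $\chi$ in $C_c^\infty(2,4)$ with $0\le\chi\le1$, and define
\[
A_\ell:=\chi(x/R)\,\One_U,\qquad A_k:=A_{k+1}\,(1+\omega_k\beta_k),\qquad A:=A_{\ell-m}.
\]
Each $A_k$ is smooth, nonnegative and invariant under $\sigma_j$ for $j<k$. Moreover $A_k=O(1)$ and $|\partial_xA_k|=O(1/r_k)$. For a bounded function $\Psi$ on $[0,1]$ set
\[
S[\Psi]:=\sum_kA_{k+1}\,\omega_k\Psi_k,\qquad\text{so that}\qquad S[\beta]=A-A_\ell.
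\]
The $k$th term is odd under $\sigma_k$, and the terms of higher index are even. Hence the terms have integral $0$ and are mutually orthogonal, with respect to both $\nu$ and $\nu_0$. In particular $A$ and $A_\ell$ have the same integral, which is at most $|U|$.

Since $A_{k+1}$ varies by $o(1)$ over a period of $\Psi_k$,
\[
\int A_{k+1}^2\Psi_k^2\wrt\nu_0=\|\Psi\|_2^2\int A_{k+1}^2\wrt\nu_0+o(|U|).
\]
Taking $\Psi=\beta$ gives $\int A_k^2\wrt\nu_0=(1+\gamma)\int A_{k+1}^2\wrt\nu_0+o(|U|)$. Therefore
\[
\gamma\sum_k\int A_{k+1}^2\wrt\nu_0\le\big((1+\gamma)^m+o(1)\big)|U|\le\big(\e^{T+1}+o(1)\big)|U|.
\]
By orthogonality and the choice of $\eta$, we conclude that
\begin{equation}\label{f: errors}
\int S[\Psi]^2\wrt\nu_0\le(1+o(1))\,|U|\qquad\text{for }\Psi=\Phi'-\beta\ \text{ and }\ \Psi=\Lambda\Phi-\beta.
\end{equation}
For the second choice of $\Psi$, the integrand has Lipschitz constant $o(1)$, so \eqref{f: two measures} allows us to replace $\nu_0$ by $\nu$.

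Now define
\[
g:=\sum_kr_k\,A_{k+1}\,\omega_k\Phi_k.
\]
This is a Lipschitz function supported in $U\cap\{2R\le x\le4R\}$, and $\|g\|_\infty=o(R)$. It does not depend on $y$, and $\partial_xg=S[\Phi']+o(1)$ uniformly. By \eqref{f: errors}, $\partial_xg=A-A_\ell+e$, where $e$ is supported in $U$ and $\int e^2\wrt\nu_0\le2|U|$ for large $\ell$. Since $|\nabla g|\wrt\nu=|\partial_xg|\sqrt\rho\wrt\nu_0$, Schwarz's inequality gives
\begin{equation}\label{f: gradient g}
\|\nabla g\|_1\le\Big(\int(A+A_\ell)\wrt\nu_0\int(A+A_\ell)\wrt\nu\Big)^{1/2}+\Big(|U|\int e^2\wrt\nu_0\Big)^{1/2}\le4|U|.
\end{equation}

We next show that $\cL^{1/2}g$ is close to the same function $A-A_\ell$. For later use, we allow the metric to be changed outside $U$.

\begin{lemma}\label{l: square root}
Fix $\tau_0\geq 0$. Let $N$ be any complete surface containing $U$ isometrically as an open subset, let $0\le\tau\le\tau_0R^{-2}$, and set $f:=\cL_\tau^{1/2}g$ on $N$. For large $\ell$ the following hold:
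\begin{enumerate}
\item[(i)] $\|f-(A-A_\ell)\|_2\le2|U|^{1/2}$;
\item[(ii)] $\|f\|_1\le5|U|$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we prove (i). Fix $k$ and an index $j$ occurring in $\Phi$. Set
\[
\lambda:=\pi j/r_k,\qquad v(x):=\sin\big(\pi j\{x/r_k-1/2\}\big),\qquad\psi:=A_{k+1}\,\omega_k\,v.
\]
We \emph{claim} that, uniformly for $\zeta$ in $C_c^\infty(N)$,
\begin{equation}\label{f: quasimode}
\Big|\int\langle\nabla\psi,\nabla\zeta\rangle\wrt\nu-\lambda^2\int\psi\zeta\wrt\nu\Big|\le o(\lambda)\,|U|^{1/2}\big(\|\nabla\zeta\|_2+\lambda\|\zeta\|_2\big).
\end{equation}
The first integral equals $\int\partial_x\psi\,\partial_x\zeta\wrt\nu_0$. The function $A_{k+1}\omega_kv'$ is continuous except on $\{x\in Z_k\}$, and $v''=-\lambda^2v$ off $Z_k$. Integrating by parts in $x$, we see that this integral is
\begin{equation}\label{f: parts}
\lambda^2\int\psi\zeta\wrt\nu_0+\int\omega_k\,\partial_xA_{k+1}\,(v\,\partial_x\zeta-v'\zeta)\wrt\nu_0+\sum_Jb_J.
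\end{equation}
Here $J$ runs over the junctions of level $k$ in $U$. If $J$ lies over $z$, and $\omega$ is its sheet with $\omega_k=1$, then
\[
b_J=A_{k+1}(z,\omega)\sum_\pm\mp\,v'(z\pm)\int_\BT\big[\zeta(z\pm,y,\omega)-\zeta(z\pm,y,\sigma_k\omega)\big]\wrt y.
\]

The mean of $\zeta$ on each of these four circles differs from $\zeta_J$ by at most
\[
\int_J\big(|\zeta-\zeta_J|+|\partial_x\zeta|\big)\wrt\nu_0\le C\|\nabla\zeta\|_{L^2(J)}.
\]
There are $|U|/(2r_k)$ such junctions, so $\sum_J|b_J|\le O(\lambda r_k^{-1/2})\,|U|^{1/2}\|\nabla\zeta\|_2$. The second term of \eqref{f: parts} is at most $O(1/r_{k+1})\,|U|^{1/2}(\|\nabla\zeta\|_2+\lambda\|\zeta\|_2)$. Finally, by \eqref{f: two measures} on the junctions of all levels, replacing $\nu_0$ by $\nu$ in the first term costs at most
\[
C\lambda^2\,\|\nabla(\psi\zeta)\|_1\le O(\lambda^2)\,|U|^{1/2}\big(\|\nabla\zeta\|_2+\lambda\|\zeta\|_2\big).
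\]
This proves the claim.

By density, \eqref{f: quasimode} holds for all $\zeta$ in the domain of $\cL^{1/2}$. Its left hand side is $|\langle(\cL^{1/2}-\lambda)\psi,(\cL^{1/2}+\lambda)\zeta\rangle|$. Taking $\zeta=(\cL^{1/2}+\lambda)^{-1}\varphi$ with $\|\varphi\|_2\le1$, we obtain
\[
\|\cL^{1/2}\psi-\lambda\psi\|_2=o(\lambda)\,|U|^{1/2}.
\]
Multiplying by $r_kc_j$ and summing over $j$ and $k$ gives $\|\cL^{1/2}g-S[\Lambda\Phi]\|_2=o(|U|^{1/2})$. Also $\|f-\cL^{1/2}g\|_2\le\sqrt\tau\,\|g\|_2=o(|U|^{1/2})$. Now (i) follows from \eqref{f: errors}.

Next we prove (ii). By (i), $\|f\|_{L^1(U)}\le4|U|$. Choose $\theta_0$ in $C_c^\infty(1,5)$ with $0\le\theta_0\le1$ and $\theta_0=1$ on $[2,4]$, and set $\theta:=\theta_0(x/R)\One_U$. Since $x$ is harmonic with bounded gradient, $|\cL\theta|\le CR^{-2}$. As $\cH_t1\le1$ and $\theta=1$ on the support of $g$,
\[
\int_{N\setminus U}\cH_t|g|\wrt\nu\le\int|g|\,(\theta-\cH_t\theta)\wrt\nu\le C\min(1,tR^{-2})\,\|g\|_1.
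\]
Recall that $f=(2\sqrt\pi)^{-1}\int_0^\infty(g-\e^{-\tau t}\cH_tg)\,t^{-3/2}\wrt t$. Hence $\|f\|_{L^1(N\setminus U)}\le CR^{-1}\|g\|_1=o(|U|)$, and (ii) follows.
\end{proof}

To bound the atomic norm of $f$ from below, we test it against the function
\[
\phi:=A_\ell\sum_k\omega_k\beta_k.
\]

\begin{lemma}\label{l: test}
For large $\ell$ the following hold:
\begin{enumerate}
\item[(i)] if $f$ is as in Lemma~\ref{l: square root}, then $\int f\phi\wrt\nu\ge(cT-C\sqrt T)\,|U|$;
\item[(ii)] for every ball $B$ of $M$ there is a constant $c_B$ such that $\int_B|\phi-c_B|^2\wrt\nu\le CT\,\nu(B)$, and we may take $c_B=0$ if the radius of $B$ is at least $r_{\ell-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we prove (i). Averaging over the signs $\omega_k$ and using \eqref{f: two measures}, we get
\[
\int(A-A_\ell)\,\phi\wrt\nu=\|\phi\|_2^2=\sum_k\int A_\ell^2\beta_k^2\wrt\nu=\Big(\frac{m\gamma}4\int\chi^2+o(1)\Big)|U|.
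\]
This is comparable to $T|U|$. Now apply Lemma~\ref{l: square root}~(i) and Schwarz's inequality.

Next we prove (ii). The function $\phi$ has Lipschitz constant $o(1)$, which settles the case of radii at most $1$. For larger balls, by \eqref{f: ball box} and (D), it suffices to prove the estimate on a box $Q$ over an interval $I$. Set $k_0:=k(|I|)$.

For $k\le k_0$ the box is invariant under $\sigma_k$, so the corresponding terms of $\phi$ are orthogonal in $L^2(Q)$. Moreover $I$ contains a full period of $\beta_k$, whence $\int_Q\beta_k^2\wrt\nu\le(2\gamma+o(1))\,\nu(Q)$. Thus the sum of these terms has squared $L^2(Q)$ norm at most $CT\nu(Q)$. If $|I|\ge r_{\ell-1}$ there are no other terms.

The term with $k=k_0+1$, if present, is bounded by $1/2$. A term with $k\ge k_0+2$ has Lipschitz constant $O(1/r_k)$, while $\diam Q\le Cr_{k-1}$. So its oscillation on $Q$ is $o(1)$, and (ii) follows.
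\end{proof}

\subsection{The counterexamples}
\begin{theorem}\label{t: counter}
The following hold:
\begin{enumerate}
\item[(i)] the complete surface $M$ has bounded curvature and positive injectivity radius, satisfies \emph{(D)}, \emph{(P)} and \emph{(G)}, and $H^1(M)$ is properly contained in $H^1_\cR(M)$;
\item[(ii)] there is a complete surface $\wt M$, conformal to $M$, which satisfies the local versions of \emph{(D)} and \emph{(P)}, and such that $\frh^1_{\cR_\tau}(\wt M)\not\subseteq\frh^1(\wt M)$ for every $\tau>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
First we prove (i). The geometric properties were established in Section~\ref{s: surface}. The inclusion $H^1(M)\subseteq H^1_\cR(M)$ follows from \cite{Ru}, or from the proof of Lemma~\ref{l: prelim}~(i).

Suppose that equality holds. By the closed graph theorem, $\|f\|_{H^1}\le C_2(\|f\|_1+\|\cR f\|_1)$ on $H^1_\cR(M)$ for some $C_2$. Given $T$, take $\ell$ large and $f:=\cL^{1/2}g$. Then $\cR f=\nabla g$. By \eqref{f: gradient g} and Lemma~\ref{l: square root}~(ii),
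\[
\|f\|_1+\|\cR f\|_1\le9|U|.
\]
By Lemma~\ref{l: test}~(ii), $|\int b\,\phi\wrt\nu|\le C\sqrt T$ for every standard atom $b$. As $\phi$ is bounded, we deduce that
\[
(cT-C\sqrt T)\,|U|\le\int f\phi\wrt\nu\le C\sqrt T\,\|f\|_{H^1}\le9\,CC_2\sqrt T\,|U|.
\]
This is false for large $T$.

Next we prove (ii). Choose a smooth function $w\ge1$ on $\BR$, with bounded derivative, which equals $r_\ell/16$ on $[r_\ell/16,5r_\ell/16]$ for every $\ell\ge1$. Let $\wt M$ be $M$ with the metric tensor multiplied by $(\vep w(x))^{-2}$, where $\vep>0$ is small and fixed. In the new metric the gradient of $\log w(x)$ has length at most $C\vep$. So $w(x)$ varies by a factor at most $2$ on each ball of $\wt M$ of radius $c/\vep$. On such a ball the new metric is uniformly comparable to a constant multiple of the old one. These balls are therefore relatively compact, so $\wt M$ is complete. Since (D) and (P) are invariant under scaling, their local versions hold on $\wt M$ if $\vep$ is small enough. We also require that $2C_0\vep<1$.

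Fix $\tau>0$, and suppose that $\frh^1_{\cR_\tau}(\wt M)\subseteq\frh^1(\wt M)$. Again the inclusion is bounded, say with norm $C_2$. Given $T$ and $\ell$, let $N$ be $\wt M$ with the metric tensor multiplied by $(\vep R)^2$. Then $N$ contains $U$ isometrically. The inclusion, with the same norm $C_2$, becomes a statement on $N$ in which $\tau$ is replaced by $\tau':=\tau(\vep R)^{-2}$ and the radius $1$ in the definition of atoms is replaced by $\vep R$.

A ball of $N$ of radius at most $\vep R$ that meets the support of $\phi$ lies in $U$, and is a ball of $M$. Furthermore $\vep R\ge r_{\ell-1}$ for large $\ell$. Hence Lemma~\ref{l: test}~(ii) gives $|\int b\,\phi\wrt\nu|\le C\sqrt T$ for both standard and global atoms $b$. Lemma~\ref{l: square root} applies to $f:=\cL_{\tau'}^{1/2}g$, and $\cR_{\tau'}f=\nabla g$. We reach the same contradiction as in (i).
\end{proof}

\begin{remark}
There are such examples in every dimension $n\ge2$. The products of $M$ and $\wt M$ with a flat torus inherit the stated geometric properties. If $f$ is in the Riesz--Hardy space of the surface, then $f\otimes1$ is in that of the product. Integration over the torus maps atoms to bounded multiples of atoms. So $f\otimes1$ is not in the atomic space of the product unless $f$ is in that of the surface.
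\end{remark}

\begin{thebibliography}{MaMV2}

\bibitem[ACDH]{ACDH} P.~Auscher, T.~Coulhon, X.T.~Duong and S.~Hofmann, Riesz transform on manifolds and heat kernel regularity, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{37} (2004), 911--957.

\bibitem[AMR]{AMR} P.~Auscher, A.~McIntosh and E.~Russ, Hardy spaces of differential forms on Riemannian manifolds, \emph{J. Geom. Anal.} \textbf{18} (2008), 192--248.

\bibitem[Ba]{Ba} D.~Bakry, \'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee, \emph{S\'eminaire de Probabilit\'es XXI}, Lecture Notes in Math. \textbf{1247}, Springer, 1987, 137--172.

\bibitem[Ca]{Ca} A.P.~Calder\'on, An atomic decomposition of distributions in parabolic $H^p$ spaces, \emph{Adv. Math.} \textbf{25} (1977), 216--225.

\bibitem[CFHW]{CFHW} J.~Chen, D.~Fan, W.~Hu and M.~Wang, Rough singular integrals and Marcinkiewicz integrals on product spaces, with $H^1$ characterizations on product spheres, arXiv:2609.33696.

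\bibitem[CJLL]{CJLL} R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li, The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds, arXiv:2609.23503.

\bibitem[CY]{CY} S.Y.~Cheng and S.-T.~Yau, Differential equations on Riemannian manifolds and their geometric applications, \emph{Comm. Pure Appl. Math.} \textbf{28} (1975), 333--354.

\bibitem[CG]{CG} M.~Christ and D.~Geller, Singular integral characterizations of Hardy spaces on homogeneous groups, \emph{Duke Math. J.} \textbf{51} (1984), 547--598.

\bibitem[Co]{Co} R.R.~Coifman, A real variable characterization of $H^p$, \emph{Studia Math.} \textbf{51} (1974), 269--274.

\bibitem[CW]{CW} R.R.~Coifman and G.~Weiss, Extensions of Hardy spaces and their use in analysis, \emph{Bull. Amer. Math. Soc.} \textbf{83} (1977), 569--645.

\bibitem[CJKS]{CJKS} T.~Coulhon, R.~Jiang, P.~Koskela and A.~Sikora, Gradient estimates for heat kernels and harmonic functions, \emph{J. Funct. Anal.} \textbf{278} (2020), 108398.

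\bibitem[DKKP]{DKKP} S.~Dekel, G.~Kerkyacharian, G.~Kyriazis and P.~Petrushev, Hardy spaces associated with non-negative self-adjoint operators, \emph{Studia Math.} \textbf{239} (2017), 17--54.

\bibitem[Di]{Di} M.~Dindo\v s, Hardy spaces and potential theory on $C^1$ domains in Riemannian manifolds, \emph{Mem. Amer. Math. Soc.} \textbf{191} (2008).

\bibitem[FS]{FS} C.~Fefferman and E.M.~Stein, $H^p$ spaces of several variables, \emph{Acta Math.} \textbf{129} (1972), 137--193.

\bibitem[Go]{Go} D.~Goldberg, A local version of real Hardy spaces, \emph{Duke Math. J.} \textbf{46} (1979), 27--42.

\bibitem[HK]{HK} P.~Haj\l asz and P.~Koskela, Sobolev met Poincar\'e, \emph{Mem. Amer. Math. Soc.} \textbf{145} (2000).

\bibitem[HLP]{HLP} G.H.~Hardy, J.E.~Littlewood and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem[Laa]{Laa} T.J.~Laakso, Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality, \emph{Geom. Funct. Anal.} \textbf{10} (2000), 111--123.

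\bibitem[La]{La} R.H.~Latter, A characterization of $H^p(\BR^n)$ in terms of atoms, \emph{Studia Math.} \textbf{62} (1978), 93--101.

\bibitem[LY]{LY} P.~Li and S.-T.~Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} \textbf{156} (1986), 153--201.

\bibitem[MaMV1]{MaMV1} A.~Martini, S.~Meda and M.~Vallarino, A family of Hardy type spaces on nondoubling manifolds, \emph{Ann. Mat. Pura Appl.} \textbf{199} (2020), 2061--2085.

\bibitem[MaMV2]{MaMV2} A.~Martini, S.~Meda and M.~Vallarino, Maximal characterisation of local Hardy spaces on locally doubling manifolds, arXiv:2103.03016.

\bibitem[MMVV]{MMVV} A.~Martini, S.~Meda, M.~Vallarino and G.~Veronelli, Inclusions and noninclusions of Hardy type spaces on certain nondoubling manifolds, \emph{J. Funct. Anal.} \textbf{286} (2024), 110240.

\bibitem[MVe]{MVe} S.~Meda and G.~Veronelli, Local Riesz transform and local Hardy spaces on Riemannian manifolds with bounded geometry, arXiv:2008.11460.

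\bibitem[MVo]{MVo} S.~Meda and S.~Volpi, Spaces of Goldberg type on certain measured metric spaces, \emph{Ann. Mat. Pura Appl.} \textbf{196} (2017), 947--981.

\bibitem[Ru]{Ru} E.~Russ, $H^1$--$L^1$ boundedness of Riesz transforms on Riemannian manifolds and on graphs, \emph{Potential Anal.} \textbf{14} (2001), 301--330.

\bibitem[SC]{SC} L.~Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge University Press, 2002.

\bibitem[St]{St} E.M.~Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Princeton University Press, 1970.

\bibitem[SW]{SW} E.M.~Stein and G.~Weiss, On the theory of harmonic functions of several variables.~I, \emph{Acta Math.} \textbf{103} (1960), 25--62.

\bibitem[T]{T} M.~Taylor, Hardy spaces and bmo on manifolds with bounded geometry, \emph{J. Geom. Anal.} \textbf{19} (2009), 137--190.

\bibitem[W]{W} J.M.~Wilson, On the atomic decomposition for Hardy spaces, \emph{Pacific J. Math.} \textbf{116} (1985), 201--207.

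\bibitem[Y]{Y} S.-T.~Yau, Some function-theoretic properties of complete Riemannian manifold and their applications to geometry, \emph{Indiana Univ. Math. J.} \textbf{25} (1976), 659--670.

\end{thebibliography}

\end{document}
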